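# Coalitions, Consent, and a Polynomial Price of Anarchy in Bilateral Network Formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the bilateral network creation game, a link needs the consent of both of its endpoints, and each agent pays for its links and for its distances to everyone else. Pairwise stable networks can cost $\Theta(\sqrt n)$ times the optimum. Friedrich, Gawendowicz, Lenzner and Zahn showed that a little cooperation removes this inefficiency on trees: coalitions of two make the price of anarchy logarithmic, and coalitions of three make it constant. Whether the same holds for general networks was left open.

We show that it does not. For every fixed $k$ and infinitely many $n$, we construct networks that are stable against all coalitions of at most $k$ agents and cost $\Omega(n^{1/40})$ times the optimum. The price of anarchy remains polynomial even for coalitions of size $n^{1/200}$. Our networks rank the agents so that, in any small coalition, the best-placed agent who is asked to accept a new link refuses it.

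## 1 Introduction

Many networks are built by agreement. Two service providers peer, or two people keep in touch, only when each finds the relationship worth its cost. An agent on the periphery may gain a great deal from a link to the center and still be unable to obtain one.

The bilateral network creation game of Corbo and Parkes [4] isolates this effect. When the only joint action available is for two agents to add a link, the worst-case price of anarchy is $\Theta(\sqrt n)$ [4, 5]. When agents can buy links without consent, it is at most $2^{O(\sqrt{\log n})}$ [5].

Friedrich, Gawendowicz, Lenzner and Zahn [8] asked how much cooperation is needed to make the bilateral game efficient. As a first step, they answered this question for equilibria that are trees. There, at link price $\alpha$, allowing a pair to swap a link gives a price of anarchy of $\Theta(\log\alpha)$, and allowing three agents to act together gives a constant. For general networks they obtained small bounds when coalitions may contain all $n$ agents. The effect of small coalitions on general networks remained open.

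**Our contributions.** We show that small coalitions leave the price of anarchy polynomial. For each $k$ we construct networks that are stable against all coalitions of at most $k$ agents and cost
$$\Omega\big(n^{1/40}/k^4\big)$$
times the optimum (Theorem 4.7). The best lower bound we know of for $k=2$ was logarithmic [8], and we know of no published superconstant bound for $k\ge3$. Our link price is $\alpha=\Theta(n^{4/5})$. At this price, the price of anarchy is constant both in the unilateral game [5] and under unrestricted bilateral cooperation [8].

The construction places many tall, light towers on a ground graph of bounded diameter. Agents high in a tower would gladly pay for a link to someone lower down. However, no agent gains much from a link to someone of equal or worse rank, and no such link can replace one that the agent already has.

Section 3 defines the game, and Section 4 gives the construction and results. Proofs are in Appendices A and B.

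## 2 Related work

One line of work studies efficiency in network creation games. Fabrikant et al. [7] introduced the unilateral game, whose strong equilibria are within a factor of two of optimal [3]. Corbo and Parkes [4] analyzed the bilateral game under the pairwise stability of Jackson and Wolinsky [10]. We use the coalitional solution concepts of [8]. Gawendowicz, Lenzner and Weyand [9] study cooperation when links have different lengths. In our setting every link is available and has unit length.

A second line builds equilibria from finite geometry, as Albers et al. [1] did with affine planes. Closest to our method, Alimi, Bilò, Gawendowicz and Lenzner [2] recently proved a lower bound of $\Omega(\sqrt{\log n/\log\log n})$ for the unilateral game. They certify stability by showing that each link is the only first step toward many destinations, few of which another link can serve. Our Propositions 4.5 and 4.6 are a one-sided, coalitional version of that test.

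The networks of [2] nearly attain the Moore bound and so have at most logarithmic diameter. We use such a graph only as the ground, and the polynomial loss comes from the towers and the ranking. Our building blocks are the classical polarity graphs of planes and generalized hexagons [6, 11].

## 3 A model of network formation by consent

A network is a simple undirected graph $G$ on $n$ agents. Given a link price $\alpha\ge 1$, the cost of agent $u$ is
$$\mathrm{cost}_u(G)=\alpha\deg_G(u)+\sum_x d_G(u,x),$$
which is infinite if $G$ is disconnected. The social cost $\mathrm{cost}(G)$ is the sum of the agents' costs.

**Equilibrium concept.** A coalition $S$ can *move* from $G$ to $G'$ if every added edge has both endpoints in $S$ and every deleted edge has at least one endpoint in $S$. Following [8], $G$ is a *bilateral $k$-strong equilibrium* ($k$-BSE) if no nonempty coalition of at most $k$ agents has a move that strictly lowers the cost of each member.

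Every 2-BSE is pairwise stable. It is also a bilateral swap equilibrium and a bilateral greedy equilibrium in the terminology of [8], since those concepts permit only particular moves by one or two agents.

**Price of anarchy.** We write $\mathrm{PoA}_k(n,\alpha)$ for the largest social cost of a $k$-BSE divided by the smallest social cost of any network.

**Notation.** Let $Q$ be a sufficiently large odd power of $3$, and let $q$ be a prime with $Q^{1/8}/2\le q\le Q^{1/8}$. For a sufficiently large absolute integer constant $C_0$, set
$$M=C_0k^2,\qquad R=\Big\lfloor \frac q{4M}\Big\rfloor,\qquad t=RMq,\qquad \eta=\frac{Q^4}{M},\qquad \alpha=\frac{Q^4}4 .$$
We assume $M\le\sqrt q$. Note that $t\le q^2/4$. Until the proof of Theorem 4.7, implied constants are absolute and independent of $C_0$.

## 4 Equilibrium and efficiency analysis

We first describe the network. We then rank its agents, explain why it is stable, and compare it with the optimum.

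### 4.1 The network

**The ground.** The split Cayley hexagon of order $Q$ has a polarity $\theta$. Let $\Pi$ be the graph on its points in which $x$ and $y$ are adjacent when $x\in\theta(y)$, with loops allowed.

A walk $x_0,\dots,x_j$ is *reduced* if $x_{i+1}\ne x_{i-1}$ for all $0<i<j$. Let $S_j(v)$ be the set of ends of all walks of length exactly $j$ from $v$, and let $B_j(v)$ be the ball of radius $j$ in $\Pi$. We use the following standard facts.

**Proposition 4.1** (see [12]). *The graph $\Pi$ has $N=1+Q+\dots+Q^5$ vertices and $Q^3+1$ loops, and $|S_1(v)|=Q+1$ for every $v$. Moreover:*

1. *Between any two vertices, possibly equal, there is exactly one reduced walk with length in $\{1,3,5\}$ and at most one with length in $\{0,2,4\}$.*
2. *The vertices are the points of the parabolic quadric in $\mathrm{PG}(6,Q)$. The set $S_1(v)$ is a line of the quadric, $S_2(v)$ is a plane of the quadric, and $S_4(v)$ consists of the points of the quadric orthogonal to $v$.*
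3. *The quadric has $(Q+1)(Q^2+1)(Q^3+1)$ planes, and each of its lines lies in $Q+1$ of them. A point of the quadric orthogonal to such a plane belongs to it.*

Part 1 restates that the incidence graph of the hexagon has diameter six and girth twelve. It implies that $\Pi$ has diameter five, unique shortest paths, and no cycle of length $3$, $4$, $5$ or $6$.

Call a vertex *generic* for a set $Z'$ if it is at distance five from every member of $Z'$ and its shortest paths to them begin with distinct edges.

**Proposition 4.2.** *There is a set $Z$ of $t$ vertices of $\Pi$, called anchors, with the following properties.*

1. *Any two anchors are at distance four, and every ball $B_3(v)$ contains at most four anchors.*
2. *Every anchor $z$ has $\lfloor Q/2\rfloor$ neighbors, called its ports, that are at distance five from all other anchors. Each port has a set of at least $Q/2$ neighbors, called its pool, that are at distance two from $z$ and generic for $Z\setminus\{z\}$.*
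3. *At least $N/2$ vertices are generic for $Z$.*

Different pools are disjoint, because a pool vertex determines its anchor and its shortest path to that anchor.

**The towers.** Let $\Gamma$ be the graph on $\mathbb F_q^2$ in which distinct *positions* $(a,b)$ and $(a',b')$ are adjacent when $b+b'=aa'$. Its degrees are at most $q$. Two positions have at most one common neighbor, and they are within distance two if $a\neq a'$. Fix $A\subset\mathbb F_q$ of size $M$. A position $(a,b)$ is an *exit* if $a\in A$, and is *inner* otherwise.

The $t$ *proper labels* are the triples $(g,a,b)\in\{1,\dots,R\}\times A\times\mathbb F_q$, and $g$ is the *stage* of the label. We index the anchors by the proper labels, writing $z_\rho$. There is also a *blank* label, of stage $R+1$. Fix an injection $\iota$ from the labels to the inner positions.

A tower has one *column* $(\sigma,p)$, with label $\sigma$, for each label $\sigma$ and inner position $p$. A column is a path with one vertex at each level from $0$ up to its height. Blank columns have height $R$. If $\sigma$ has stage $g\le R$, then $(\sigma,p)$ has height $g$ when $p=\iota(\tau)$ for some label $\tau$ of stage greater than $g$, and height $g-1$ otherwise. The vertex at level $0$ is the column's *foot*, and the others are *tower vertices*.

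For each level $1\le \ell\le R$ and each label $\sigma$ of stage greater than $\ell$, the tower has a *block owned by* $\sigma$. The block comes with a *shift* $h:A\to\mathbb F_q$ and is a copy of $\Gamma$ on the following vertices of level $\ell$:

- the inner position $p$ is occupied by column $(\sigma,p)$;
- the exit $(a,b)$ is occupied by column $\big((\ell,a,b+h(a)),\iota(\sigma)\big)$.

Each tower vertex lies in exactly one block. If $v$ occupies position $(a,b)$ in the block above, its *line* is the set of $M$ labels
$$L(v)=\{(\ell,\,a',\,aa'-b+h(a')):a'\in A\}.$$
Apart from possibly $v$'s own label, these are exactly the labels of the exits adjacent to $v$.

One blank column is designated the *summit column*. Its top vertex is the *summit*, and its foot is the *summit foot*. A tower *favors* $\rho$ if $\rho\in L(v)$ for some $v$ in its summit column.

**Assembly.** Take $\lfloor Q/2\rfloor$ *districts*, each consisting of $q$ towers, and proceed as follows.

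1. Identify all feet with distinct vertices of $\Pi$. A foot with proper label $\rho$ in district $j$ goes in the pool of the $j$th port of $z_\rho$. A blank foot goes on a vertex generic for $Z$.
2. Call $\rho$ *blocked* for a column if it lies in the line of one of the column's vertices and is not the column's own label. For every column and every such $\rho$, delete the second vertex of the shortest path in $\Pi$ from the foot to $z_\rho$. Let $X$ be the set of deleted vertices, and let $H$ be $\Pi-X$ without loops.
3. Attach $\lceil\eta\rceil$ leaves to each anchor and $\lceil\eta/q\rceil$ leaves to each summit.

A deleted vertex is adjacent to a foot and at distance exactly four from some anchor. It is therefore not an anchor, a port or a foot.

Lemma A.2 shows that a random choice of shifts and feet has the properties we need. We fix such a choice, call the resulting network $G$, and write $d=d_G$.

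Informally, a tower vertex at level $\ell$ is at distance about $\ell+4$ from anchors of stage at most $\ell$, and about $\ell+5$ from the other anchors. Each of its horizontal links is responsible for about $M$ distances of the first kind. Its upward link is responsible for about $M$ distances of the second kind, because Step 2 has cut the corresponding routes along the ground.

### 4.2 Rank and stability

Vertices of $H$ have level $\ell(v)=0$, and a leaf has level one more than its neighbor. The *base* $\bar v\in H$ of a vertex is $v$ itself if $v\in H$, the foot of its column if $v$ is a tower vertex, and the base of its neighbor if $v$ is a leaf.

**Definition 4.3.** We rank agents by increasing level, with three refinements.

- At level $0$, anchors come first, then their neighbors in $H$, then the other non-feet, and then the feet.
- At level $1$, anchor leaves come before tower vertices.
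- At level $R$, summits come last.

We write $u\preceq w$ if the class of $u$ equals or precedes that of $w$.

**Equilibrium networks.** Our first result says that a new link to an agent of equal or worse rank is worth much less than its price $\alpha=M\eta/4$.

**Proposition 4.4.** *If $u\preceq w$ and $u\ne w$, then*
$$\sum_x\big(d(u,x)-d(w,x)-1\big)^+=O(\eta).$$

The second says that existing links are worth more than their price, and that agents of equal or worse rank cannot replace them.

**Proposition 4.5.** *For every ordered pair $(u,v)$ of adjacent non-leaves, there is a set $P(u,v)$ of at least $2\alpha$ vertices with the following properties.*

1. *Every shortest path from $u$ to a vertex of $P(u,v)$ begins with $uv$.*
2. *If $u\preceq w$ and $w\notin\{u,v\}$, then only an $O(1/M)$ fraction of the vertices $x\in P(u,v)$ satisfy $d(w,x)<d(u,x)$.*

Together these show that the best-ranked endpoint of a new link loses from a move, unless it can hand some of its leaves to other agents. A counting argument rules out that possibility.

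**Proposition 4.6.** *The network $G$ is a $k$-BSE at price $\alpha$.*

**Efficient networks.** The star has social cost $2(n-1)(\alpha+n-1)$, which is $O(n^2)$ at our price. In $G$, an $\Omega(1/M)$ fraction of the agents are summit leaves, and they are more than $R$ steps from the ground.

**The price of anarchy.** Comparing the two networks gives our main result.

**Theorem 4.7.** *There is an absolute constant $c>0$ such that, for every sufficiently large odd power $Q$ of $3$ and every integer $2\le k\le cQ^{1/32}$, there is $n=\Theta(Q^5)$ with*
$$\mathrm{PoA}_k(n,Q^4/4)\ \ge\ c\,\frac{n^{1/40}}{k^4}.$$
*In particular, for infinitely many $n$, the price of anarchy is $\Omega(n^{1/200})$ even when all coalitions of at most $n^{1/200}$ agents can move.*

Every $k$-BSE with $k\ge2$ is pairwise stable, so the upper bound $O(\sqrt n)$ of [4] applies to it. The worst-case growth of the price of anarchy is therefore polynomial for every fixed $k\ge2$. The lower bound also applies to bilateral swap and greedy equilibria.

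## 5 Discussion and future directions

We have shown that the benefits of small coalitions on trees do not extend to general networks. Three questions remain.

The first is the correct exponent for fixed $k$. It lies between $1/40$ and $1/2$, and we have not tried to optimize our parameters.

The second is the coalition size at which efficiency returns. At $\alpha=\Theta(n^{4/5})$, coalitions of size $n^{1/200}$ leave a polynomial loss, while coalitions of size $n$ leave only a constant one [8].

The third concerns the neighborhood equilibria of [8], in which one agent may link to arbitrarily many consenting partners at once. Such moves can involve more than $k$ agents, and our theorem does not cover them.

## References

[1] S. Albers, S. Eilts, E. Even-Dar, Y. Mansour and L. Roditty. On Nash equilibria for a network creation game. *SODA*, 2006.

[2] M. Alimi, D. Bilò, H. Gawendowicz and P. Lenzner. The price of anarchy of the sum network creation game is not constant. arXiv:2612.27395, 2026.

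[3] N. Andelman, M. Feldman and Y. Mansour. Strong price of anarchy. *Games and Economic Behavior* 65, 2009.

[4] J. Corbo and D. Parkes. The price of selfish behavior in bilateral network formation. *PODC*, 2005.

[5] E. Demaine, M. Hajiaghayi, H. Mahini and M. Zadimoghaddam. The price of anarchy in network creation games. *ACM Transactions on Algorithms* 8(2), 2012.

[6] P. Erdős, A. Rényi and V. T. Sós. On a problem of graph theory. *Studia Sci. Math. Hungar.* 1, 1966.

[7] A. Fabrikant, A. Luthra, E. Maneva, C. Papadimitriou and S. Shenker. On a network creation game. *PODC*, 2003.

[8] T. Friedrich, H. Gawendowicz, P. Lenzner and A. Zahn. The impact of cooperation in bilateral network creation. *PODC*, 2023. arXiv:2207.03798.

[9] H. Gawendowicz, P. Lenzner and L. Weyand. Cooperation in bilateral generalized network creation. arXiv:2510.00239, 2025.

[10] M. Jackson and A. Wolinsky. A strategic model of social and economic networks. *Journal of Economic Theory* 71, 1996.

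[11] F. Lazebnik, V. Ustimenko and A. Woldar. Polarities and $2k$-cycle-free graphs. *Discrete Mathematics* 197/198, 1999.

[12] H. Van Maldeghem. *Generalized Polygons*. Birkhäuser, 1998.

## A Technical lemmas

Throughout, paths are simple, and summit leaves are counted as part of their tower.

**Lemma A.1.** *For $1\le j\le4$, a vertex outside $S_{j-1}(w)$ has at most one neighbor in $S_j(w)$. For $v\ne w$,*
$$|S_2(v)\cap S_2(w)|=O(Q)\qquad\text{and}\qquad|B_4(v)\cap B_4(w)|=O(Q^3).$$
*If $v$ has no loop, then $|S_3(v)\cap S_4(v)|=O(Q^2)$.*

*Proof.* Let $y\notin S_{j-1}(w)$. Each neighbor of $y$ in $S_j(w)$ gives a walk of length $j+1\le5$ from $w$ to $y$. This walk is reduced, since otherwise it could be shortened by two. It is therefore unique. It follows that
$$|S_i(v)\cap S_j(w)|\le(Q+1)^{i-1}+(Q+1)\,|S_{i-1}(v)\cap S_{j-1}(w)|.$$
The bounds follow by iterating this inequality and using $B_4(v)=S_3(v)\cup S_4(v)$. ∎

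We say that a foot *deletes* the vertices removed on behalf of its column. Each foot deletes at most $RM\le q$ vertices. A tower has at most $q^4$ columns, so $|X|\le Qq^6$.

A foot $f$ is *stray at* $u$ if $\Pi$ has a path of length at most three from $u$ to $f$ whose last edge, if any, does not come from the port of $f$. Blank feet have no port. Let $Y(u)$ be the set of vertices whose shortest path from $u$ in $\Pi$ meets $X\setminus\{u\}$.

**Lemma A.2.** *The shifts and feet can be chosen so that the following hold.*

- **(C1)** *Distinct tower vertices satisfy $|L(v)\cap L(w)|=O(1)$. Each proper label is favored by $O(Q)$ towers.*
- **(C2)** *For each $u\in\Pi$, only $O(1)$ feet are stray at $u$, and only $O(q)$ summit feet lie in $B_4(u)$.*
- **(C3)** *For each tower, only $O(1)$ blank feet of other towers are within distance three of its feet in $\Pi$.*
- **(C4)** *For each $u\in\Pi$, we have $|X\cap B_1(u)|=O(q)$ and $|X\cap B_2(u)|=O(q^4)$. For all but $O(q^6Q^3)$ vertices of $Y(u)$, the shortest path from $u$ has its second vertex in $X$. In particular, $|Y(u)|=O(qQ^4)$.*
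- **(C5)** *For each $u\in H$, the set $Y(u)$ contains $O(1)$ anchors, apart from those whose labels are blocked for a column with foot $u$.*
- **(C6)** *If $u,x\in H$ and $d_\Pi(u,x)=5$, then $d_H(u,x)\le6$. The diameter of $H$ is at most $12$.*
- **(C7)** *For each $u\in H\setminus Z$ and each proper label $\rho$, only $O(q)$ towers favoring $\rho$ have their summit foot in $Y(u)$.*

*Proof.* Choose all values of all shifts independently and uniformly. Each pool serves at most $q^3$ columns. Give these columns disjoint subsets of the pool, each of size at least $Q/(4q^3)$, and let each column choose its foot uniformly from its subset. Choose each blank foot uniformly among the vertices generic for $Z$. All these choices are independent. There are at most $Qq^3$ blank feet, so all feet are distinct with probability $1-o(1)$.

We use one tail bound. Suppose each of a sequence of events has a fixed upper bound on its probability given the past, and these bounds sum to $\mu$. Then at least $j$ events occur with probability at most $\mu^j/j!$. Thus, except with probability $q^{-100}$, the number that occur is $O(1)$ if $\mu=O(q^{-1/2})$, and is $O(m)$ if $\mu=O(m)$ for some $m\ge q$. We apply this bound $O(N^2)=O(q^{80})$ times in total.

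*(C1).* Two lines in one block share at most one label. Lines in different blocks at the same level agree at each $a'\in A$ independently with probability $1/q$, and $M/q\le q^{-1/2}$. Each tower favors a given label independently with probability $1/q$. From now on, fix shifts satisfying (C1).

*(C2).* If a foot with a proper label is stray at $u$, its path extends through its port to a reduced walk of length at most five from $u$ to its anchor. So only $O(t)$ pool vertices could be stray at $u$, and each is chosen with probability $O(q^3/Q)$. A blank foot lies in $B_3(u)$ with probability $O(Q^{-2})$. Hence $\mu=O(q^5/Q)$. For the second claim, each of the at most $Qq$ summit feet lies in $B_4(u)$ with probability $O(1/Q)$.

*(C3).* Conditional on the feet of the given tower, $\mu=O(Qq^3\cdot q^4Q^3/N)=O(1/q)$.

*(C4).* A foot that deletes a vertex of $B_1(u)$ is stray at $u$. A foot that deletes a vertex of $B_2(u)$ is either stray at $u$ or is one of the at most $q^3$ feet with port $u$. This gives the first two bounds. A deleted vertex at distance $i$ from $u$ accounts for $O(Q^{5-i})$ vertices of $Y(u)$, which gives the rest.

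For (C5) and (C6), we first observe that any fixed set of $O(q^2)$ vertices contains vertices deleted by only $O(1)$ feet. Indeed, for each anchor, a vertex $m$ is adjacent to at most one pool vertex whose port is not $m$, by uniqueness of reduced walks of length three. A blank foot is adjacent to $m$ with probability $O(Q^{-4})$. So the tail bound applies with $\mu=O(q^7/Q)=O(1/q)$.

*(C5).* Apply the observation to the shortest paths from $u$ to the anchors. By genericity, a deleted vertex is within distance four of at most two anchors, so it lies on at most two of these paths. Also by genericity, a vertex deleted by $u$ itself lies only on a path to a blocked anchor.

It remains to show that a foot $f\ne u$ deletes $O(1)$ vertices on these paths. Let $m$ be such a vertex, at distance $1\le i\le 4$ from $u$. If $f$ preceded $m$ on the path, then $f$ would be within distance four of the path's anchor. That anchor would be its own, making $m$ its port, which is impossible. So the path to $m$ followed by $f$ is a reduced walk of length $i+1\le5$. Hence $f$ and $i$ determine $m$.

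*(C6).* For each neighbor $y$ of $u$, the reduced walk of odd length at most five from $y$ to $x$ has length five and extends to a reduced walk of length six from $u$. Otherwise we would have $d_\Pi(u,x)\le4$. By uniqueness, two of these walks differ in each of the positions $1,\dots,5$. Fix $q^2$ of the walks and apply the observation to their vertices. Each vertex is interior to at most five of them.

The endpoints $u$ and $x$ delete at most $2q$ vertices. Suppose another foot $f$ deletes the vertex in position $i\le4$ of one of the walks. Either $f$ is in position $i-1\ge1$, or the first $i$ steps followed by $f$ form a reduced walk. In each case $f$ and $i$ determine the walk. Position five is handled symmetrically from $x$. Thus only $O(q)$ of the $q^2$ walks meet $X$, and one survives.

For the diameter bound, any two vertices of $H$ are both at $\Pi$-distance five from some third vertex of $H$, because balls of radius four have size $O(Q^4)$.

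*(C7).* Fix $u\notin Z$ and $\rho$. Let $f_1,\dots,f_r$ be the summit feet of the towers favoring $\rho$, so that $r=O(Q)$, and condition on all other feet. If $f_i\in Y(u)$, its path from $u$ contains a vertex deleted by $f_i$, by a foot outside $\{f_i,\dots,f_r\}$, or by a foot outside $\{f_1,\dots,f_i\}$.

In the first case, $f_i$ has a neighbor in $B_4(u)\cap B_4(z_\sigma)$ for one of its at most $q$ blocked labels $\sigma$. By Lemma A.1, these independent events have probability $O(q/Q)$ each.

For the second case, reveal $f_1,f_2,\dots$ in order. Stop counting if the part of $Y(u)$ caused by the revealed feet exceeds the bound in (C4), which never happens when (C4) holds. Until then, each event has conditional probability $O(qQ^4/N)=O(q/Q)$. The third case is the same in reverse order. In all three cases $\mu=O(q)$. ∎

Every edge changes the level by at most one. Together with (C6), this gives
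$$d(u,x)\le\ell(u)+\ell(x)+12,\qquad d(w,x)\ge \ell(w)+\ell(x),\tag{1}$$
where the second inequality holds for distinct $w,x$ that are not in the same tower.

The initial part of a path from $v$, up to its first vertex in $H$, has length $\ell(v)+j$. We call $j$ its *waste*. It equals the number of horizontal steps plus twice the number of upward steps. An *excursion* is a subpath that leaves $H$ and returns to it, and it has length at least three. A path from $v$ is *plain* if it descends directly to $\bar v$ and then stays in $H$.

**Lemma A.3.** *For $j\le5$, only $O(q^2Q^{j-1})$ vertices of $H$ are ends of non-plain paths from $v$ of length at most $\ell(v)+j$. In particular, $O(Q^j)$ vertices of $H$ are within distance $\ell(v)+j$ of $v$.*

*Proof.* Every vertex has at most $Q+2$ neighbors that are not leaves. With waste $i\ge1$, a path can reach at most $(1+Rq)^i\le q^{2i}$ feet, and then $O(Q^{j-i})$ ends from each. A non-plain path with waste zero has an excursion. Its first upward step is forced, so there are $O(Q^{j-1})$ such paths. ∎

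For a proper label $\rho$, define $e(v,\rho)=d(v,z_\rho)-\ell(v)-2$.

**Lemma A.4.** *Let $v$ be a tower vertex at level $\ell$, in a block owned by $\sigma$.*

*(a) Until it steps upward or reaches $H$, a path from $v$ visits only columns whose label is $\sigma$ or has stage at most $\ell$.*

*(b) Consider a path from $v$ to $z_\rho$ of length $\ell+2+j$, where $j\le3$. Either it reaches a foot labeled $\rho$ with waste at most $j$, or it is plain, $j=3$, and $\rho$ is not blocked for the column of $v$.*

*Moreover, for every vertex $v$ of $G$, the following bounds on $e(v,\rho)$ hold for all but $O(1)$ proper labels $\rho=(g,a,b)$.*

| Vertex $v$ | Lower bound | Upper bound |
|---|---|---|
| Anchor or anchor leaf | $2$ | $2$ |
| Other non-foot of $H$ | $2$ | $3$ |
| Foot or tower vertex, with $g>\ell(v)$ | $3$ | $4$; and $3$ if $g=\ell(v)+1$ |
| Tower vertex or summit leaf, with $g<\ell(v)$ | $1$ | $2$ |
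| Tower vertex, with $g=\ell(v)$ | $1$; and $2$ if $\rho\notin L(v)$ | $3$; and $2$ unless the position of $v$ has first coordinate $a$ |

*Proof.* (a) The labels in a block are its owner and labels whose stage is the block's level. A downward step that stays above $H$ enters the block owned by the current column's label. The claim follows by induction.

(b) After first reaching $H$, the path needs an edge of $H$ before any excursion, and at least two edges after its last excursion. An excursion would therefore give length at least $\ell+6$. The claim follows because the distance in $H$ from a foot to $z_\rho$ is two if the foot has label $\rho$, at least five otherwise, and at least six if $\rho$ is blocked for it.

For the lower bounds at vertices of $H$, note that a path to an anchor with an excursion has length at least five. The bounds then follow from Proposition 4.2 and genericity. A leaf has the same value of $e$ as its neighbor, except for an anchor leaf and its own anchor's label, which we may discard.

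For tower vertices, a path with waste at most two has no upward step, since it would otherwise retrace an edge. So (a) and (b) give $e\ge3$ when $g>\ell(v)$ and $\rho\neq\sigma$. Waste zero reaches only the label of $v$. Waste one reaches another label of stage $\ell(v)$ only through an exit adjacent to $v$.

For the upper bounds, (C5) handles the first two rows. For a vertex in a column, descending and using $H$ gives $e\le4$ by (C6). It gives $e\le3$ for all but $O(1)$ unblocked labels by (C5). A blocked label of stage $g$ is carried by an exit adjacent to the column at level $g$. This gives $e\le1$ if $g\le\ell(v)$, and $e\le3$ if $g=\ell(v)+1$.

Finally, let $g\le\ell(v)$. At level $g$, the column is within two steps of the exit labeled $\rho$ unless its position has first coordinate $a$. This exception cannot occur when $g<\ell(v)$, because the position is then inner. ∎

For a summit $s$, define $\varphi(v,s)=d(v,s)-\ell(v)-R$. Let $\kappa(v)=\min\{2,d_\Pi(\bar v,Z)\}$.

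**Lemma A.5.** *For every vertex $v$, all but $O(q)$ summits $s$ satisfy both of the following. First,*
$$3+\kappa(v)\le\varphi(v,s)\le4+\kappa(v).$$
*Second, if $\kappa(v)\le1$ and the lower bound is attained, then the tower of $s$ favors the label of the anchor nearest to $\bar v$.*

*Proof.* A summit reaches a foot of any proper label with waste at most two, and that foot is two steps from its anchor. This proves the upper bound when $\kappa(v)\le1$. When $\kappa(v)=2$, it follows from (C2) and (C6), applied to the summit foot.

For the remaining claims, discard the district of $v$, if it has one. Consider a path from $v$ to $s$ of length at most $\ell(v)+R+4$. Let $y$ and $f$ be its first and last vertices in $H$. Let $j$ be the waste from $v$ to $y$, and $j'$ the waste from $s$ to $f$. The part from $y$ to $f$ has length at most $4-j-j'$.

Suppose this part has an excursion. An edge of $H$ must follow it, so the part is an excursion of length three followed by one edge, and $j=j'=0$. Then $f$ is a summit foot adjacent to a foot of the tower containing $\bar v$. By (C3), this accounts for $O(1)$ summits. We may therefore assume that there is no excursion, so $d_\Pi(y,f)\le4-j-j'$.

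Suppose $f$ is blank. If $j=j'=0$, it is one of the $O(q)$ summit feet in $B_4(\bar v)$. Otherwise $d_\Pi(y,f)\le3$, and (C2) or (C3) leaves $O(1)$ possibilities.

Now suppose $f$ has proper label $\rho$ and port $p$, so that $j'\ge1$. If $j\ge1$, then $y$ is a foot in another district with $d_\Pi(y,f)\le2$. It is within distance four of $z_\rho$, so it also has label $\rho$. The path of length four from $y$ to $f$ through $z_\rho$ then creates a cycle of length at most six, which is impossible. Hence $j=0$ and $y=\bar v$.

Discard the $O(1)$ feet stray at $\bar v$. The shortest path in $\Pi$ from $\bar v$ to $f$ now ends with $p,f$. If it does not enter $p$ from $z_\rho$, then its part up to $p$ extends to a reduced walk of length at most three from $\bar v$ to $z_\rho$. By Propositions 4.1 and 4.2 there are $O(1)$ such walks. They determine $O(1)$ districts and hence $O(q)$ summits.

In the remaining case, the original path has length at least $\ell(v)+R+d_\Pi(\bar v,z_\rho)+2+j'$. Thus $d_\Pi(\bar v,z_\rho)=\kappa(v)\le1$. Finally, $j'=1$ only if the tower favors $\rho$. ∎

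## B Deferred proofs

**Proof of Proposition 4.2.** For each $v$, the $Q+1$ planes $S_2(x)$ with $x\in S_1(v)$ contain the line $S_1(v)$. They are distinct by Lemma A.1, so they are all the planes of the quadric through that line. Thus at most $N$ planes of the quadric contain a line of the form $S_1(v)$.

By Lemma A.1 and the number of loops, there are $O(Q^7)$ pairs of distinct vertices $(z,y)$ with $y\in S_3(z)\cap S_4(z)$. Each pair lies in a uniformly random plane of the quadric with probability $O(Q^{-5})$. By Markov's inequality, some plane $\Lambda$ contains no line $S_1(v)$ and only $O(Q^2)$ such pairs. At least half of its points $z$ satisfy $|S_3(z)\cap\Lambda|=O(1)$.

Among these points, greedily choose $t$ anchors so that no three are collinear and none lies in $S_3(z)$ for another anchor $z$. At each step only $O(t^2Q)=o(Q^2)$ points are excluded.

*Part 1.* Two anchors are orthogonal. They have no common neighbor $v$, since $S_1(v)$ would then lie in $\Lambda$. They are therefore at distance exactly four.

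Next, $S_3(v)$ is orthogonal to the line $S_1(v)$, while $\Lambda$ is not. So $S_3(v)\cap\Lambda$ lies in a line and contains at most two anchors. If $v'$ is any neighbor of $v$, then $B_3(v)\subseteq S_3(v)\cup S_3(v')$. This gives the bound of four.

*Part 2.* An anchor $z$ has no neighbor $y$ in $\Lambda$. Otherwise, take a second neighbor $y'$. At least $Q+1$ points $x\in\Lambda$ are orthogonal to $y'$, and each has $y,y'\in S_4(x)$. By Lemma A.1 they would all lie in $S_3(z)$, contrary to the choice of $z$.

We claim that all but $O(t)$ neighbors $p$ of $z$ satisfy $S_2(p)\cap\Lambda=\varnothing$ and are at distance five from the other anchors. Indeed, $S_2(p)\subseteq S_3(z)$, and by Lemma A.1 each of the $O(1)$ points of $S_3(z)\cap\Lambda$ excludes at most one $p$. By the same lemma, each other anchor $z'$ excludes at most one neighbor in $S_3(z')$ and one in $S_4(z')$. Choose the ports among the remaining neighbors.

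Fix a port $p$. Again by Lemma A.1, all but $2t$ of its neighbors $f$ are at distance five from the other anchors. Each such $f$ differs from $z$, and is not adjacent to $z$ because $z\notin S_2(p)$.

If $f$ is not generic for $Z\setminus\{z\}$, it has a neighbor $m\ne p$ in the plane $S_2(p)$ that is orthogonal to two other anchors $z',z''$. For each pair $z',z''$ there is at most one such $m$. Otherwise some point of the line through $z'$ and $z''$ would be orthogonal to all of $S_2(p)$, and would lie in $S_2(p)\cap\Lambda$. Since $m$ and $p$ have at most one common neighbor, at most $t^2$ further vertices $f$ are excluded. At least $Q/2$ remain.

*Part 3.* A vertex that is not generic for $Z$ lies in some $B_4(z)$ or has a neighbor in some $B_4(z)\cap B_4(z')$. By Lemma A.1 there are $O(t^2Q^4)=o(N)$ such vertices. ∎

**Proof of Proposition 4.4.** Call $x$ *bad* if $d(u,x)\ge d(w,x)+2$. By (1), every vertex contributes $O(R)$ to the sum, and every vertex other than $w$ and outside the tower of $w$ contributes at most $12$. There are $O(Qq^6)$ tower vertices. These vertices, $w$ itself, and the summit leaves of the tower of $w$ contribute $O(R(Qq^6+\eta/q))=O(\eta)$ in total. It suffices to show that only $O(\eta)$ other vertices are bad. Put $j=\ell(w)-\ell(u)\ge0$.

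*Vertices of $H$.* Discard the following sets:

- $B_3(\bar w)$, and the ends of non-plain paths from $w$ of length at most $\ell(w)+4$;
- the exceptional part of $Y(\bar u)$ in (C4);
- $B_3(m)$ and $B_4(m)\cap B_4(\bar w)$, for every $m\in X\cap B_1(\bar u)$.

By (C4) and Lemmas A.1 and A.3, these sets contain $O(q^6Q^3)=O(\eta)$ vertices. Every remaining $x$ has $d(w,x)\ge\ell(w)+4$, with equality only if $x\in B_4(\bar w)$.

If $x\notin Y(\bar u)$, then $d(u,x)\le\ell(u)+5$, so $x$ is not bad. If $x\in Y(\bar u)$, then $d_\Pi(\bar u,x)=5$ and $x\notin B_4(\bar w)$. Hence $d(u,x)\le\ell(u)+6$ by (C6), while $d(w,x)\ge\ell(w)+5$. Again $x$ is not bad.

*Anchor leaves.* It suffices to show that $e(u,\rho)\le e(w,\rho)+1+j$ for all but $O(1)$ labels. We use the table in Lemma A.4. Since $e(u,\rho)\le4$, we need only consider the rows in which the lower bound for $w$ is less than three.

- If $w$ is a non-foot of $H$, then so is $u$. We have $e(u,\rho)\le3$ and $e(w,\rho)\ge2$.
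- If $w$ is an anchor leaf, then either $j=1$ or $u$ is also an anchor leaf. The inequality holds in both cases.
- Otherwise $\rho$ has stage at most $\ell(w)$, and $e(w,\rho)\ge1$. The case $j\ge2$ is immediate. If $j=1$, then $e(u,\rho)\le3$. If $j=0$, then $e(u,\rho)\le2$, except for labels $(\ell(u),a,b)$ with one fixed value of $a$. For those labels $e(u,\rho)\le3$. Only one of them lies in $L(w)$, and the others have $e(w,\rho)\ge2$.

*Summit leaves.* It suffices to show that $\varphi(u,s)\le\varphi(w,s)+1+j$ for all but $O(q)$ summits. This follows from Lemma A.5 whenever $\kappa(u)\le\kappa(w)$.

By the definition of rank, the only other case is that $w$ is a leaf of some anchor $z_\rho$ and $u\in H\setminus Z$. Here $j=1$. Outside the exceptions in Lemma A.5, a violation requires $\varphi(w,s)=3$ and $\varphi(u,s)=6$. The tower then favors $\rho$ and has its summit foot in $Y(u)$. By (C7), there are $O(q)$ such towers. ∎

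**Proof of Proposition 4.5.** Let $\ell=\ell(u)$. There are four kinds of edge.

*An edge of $H$.* The $Q^4$ reduced walks of length five that begin with $uv$ have distinct ends, all in $B_4(v)$. By (C4) applied at $v$, the number of these walks that meet $X$ is $O(qQ^3+q^4Q^2+|X|Q)$. Discard their ends. Also discard the ends that lie in $B_4(u)$ or are reached from $u$ by a non-plain path of length at most five.

By Lemmas A.1 and A.3, $(1-o(1))Q^4$ ends remain. They form $P(u,v)$, and part 1 holds. For part 2, the same lemmas show that only $O(q^2Q^3)$ of them are within distance four of any $w\ne v$.

*A downward edge.* Let $P(u,v)$ consist of the vertices of $H$ outside $B_4(\bar u)\cup Y(\bar u)$ that are not ends of non-plain paths from $u$ of length at most $\ell+5$. There are $(1-o(1))N$ of them. All shortest paths to them are plain and have length $\ell+5$. If $u\preceq w$, then only $O(Q^4)$ of them are within distance $\ell+4$ of $w$, by Lemma A.3.

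*A horizontal edge in a block.* Take the labels in $L(v)\setminus L(u)$ other than those of $u$ and $v$, and let $P(u,v)$ consist of the leaves of their anchors. By (C1), it has at least $(M-O(1))\eta\ge2\alpha$ elements.

For each such label $\rho$, there is a path of length $\ell+4$ from $u$ through $v$ to $z_\rho$. By Lemma A.4(b), every shortest path reaches a foot labeled $\rho$ with waste at most two, and so without stepping upward. It must leave level $\ell$ in a column labeled $\rho$, since by Lemma A.4(a) it cannot switch to that label lower down.

The path therefore reaches the exit labeled $\rho$ in the block of $u$ within two steps. That exit is neither $u$ nor adjacent to $u$, and $v$ is their only common neighbor. This proves part 1.

If $u\preceq w$, then $w$ is a tower vertex or summit leaf of level at least $\ell$. By the table, $d(w,z_\rho)\ge\ell+4$ except for $O(1)$ labels and, when $\ell(w)=\ell$, the labels in $L(w)$. Part 2 follows from (C1).

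*An upward edge.* Take the labels in $L(v)$ other than the label of the column, and let $P(u,v)$ consist of the leaves of their anchors. Each such $\rho$ has stage $\ell+1$ and is blocked for the column. There is a path of length $\ell+5$ from $u$ through $v$ to $z_\rho$. We show that every path beginning differently is longer.

If $u$ is a foot, such a path begins with an edge of $H$. If it stays in $H$, it has length at least six because $\rho$ is blocked. If it has an excursion, it has length at least $1+3+2=6$.

If $u$ is a tower vertex, Lemma A.4(b) shows that a path of length at most $\ell+5$ reaches a foot labeled $\rho$ with waste at most three. The block of $u$ is owned by the label of $u$. So by Lemma A.4(a) the path must step upward, which leaves it exactly one horizontal step.

That step leads from the column of $u$ to a column labeled $\rho$. If the path does not begin with $uv$, the step is taken at level at most $\ell$ and before any upward step. This contradicts Lemma A.4(a) and proves part 1.

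For part 2, let $u\preceq w$. If $\ell(w)=\ell$, then $w$ is a foot or a tower vertex, and the table gives $e(w,\rho)\ge3$. If $\ell(w)=\ell+1$, it gives $e(w,\rho)\ge2$, except on $L(w)$ when $w$ is a tower vertex. At higher levels it gives $e(w,\rho)\ge1$. By (C1), all but $O(1)$ of the chosen labels therefore satisfy $d(w,z_\rho)\ge\ell+5$. ∎

**Proof of Proposition 4.6.** Suppose a coalition $S$ of at most $k$ agents has a move to $G'$ that benefits every member. Then $G'$ is connected. Write $d'=d_{G'}$, and let $W\subseteq S$ be the set of endpoints of added edges.

Call an edge of $G$ *pendant* if it is incident to a leaf. Let $\mathrm{new}(u)$, $\mathrm{shed}(u)$ and $\mathrm{cut}(u)$ count the added edges, the deleted pendant edges and the other deleted edges at $u$, respectively.

*Step 1: the cost of a best-ranked agent.* We claim that if $u\preceq w$ for all $w\in W$, then
$$\mathrm{cost}_u(G')-\mathrm{cost}_u(G)\ \ge\ \alpha\Big(\mathrm{new}(u)-\mathrm{shed}(u)+\tfrac12\,\mathrm{cut}(u)\Big)-O(k\eta).\tag{2}$$

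A path in $G'$ from $u$ to $x$ either uses only edges of $G$, or has a last added edge ending at some $w\in W\setminus\{u\}$. In the second case its length is at least
$$d'(u,w)+d(w,x).\tag{3}$$
By Proposition 4.4, the distances from $u$ that decrease do so by $O(k\eta)$ in total.

Now let $uv$ be a deleted non-pendant edge, and let $x\in P(u,v)$. Every old shortest path to $x$ is destroyed. If $w=v$, then (3) exceeds $d(u,x)$, because $d'(u,v)\ge2$. For any other $w$, it exceeds $d(u,x)$ unless $d(w,x)<d(u,x)$.

By Proposition 4.5, the distance therefore increases for at least $2\alpha(1-O(k/M))\ge3\alpha/2$ vertices of $P(u,v)$. These sets are disjoint for different $v$. Adding the change in link costs proves (2). The argument applies to any move by $S$.

Since $\eta=4\alpha/(C_0k^2)$, we may take the error term in (2) to be less than $\alpha/(2k)$.

*Step 2: displaced leaves.* Call a leaf *displaced* if its pendant edge is deleted. All its edges in $G'$ are then new, so it belongs to $S$ and (3) applies to every path from it. We make two claims.

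First, a displaced anchor leaf $u$ is adjacent in $G'$ to an anchor. Suppose it is not. In $G$, it is within distance $R+5$ of every summit. By Lemma A.5 and (C1), for each $w\in W$ all but $O(Q)$ summits $s$ have $d(w,s)\ge R+4$ if $w$ is an anchor, and $d(w,s)\ge R+5$ otherwise. So (3) gives $d'(u,s)\ge R+6$ for all but $O(kQ)$ of the $\Theta(qQ)$ summits. The distances to their leaves increase by $\Omega(Q\eta)$ in total.

The distances from $u$ that can decrease are those to:

- the $O(kQ\eta/q)$ leaves of the exceptional summits, among which we include the summits of towers that meet $W$;
- the $O(q^2Q^4)$ anchor leaves and tower vertices;
- $O(qQ^4)$ vertices of $H$.

For the last item, (C4) and Lemma A.3 show that every other $x\in H$ has $d(u,x)\le6\le d'(u,x)$. By (1) and (3), each decrease is at most $13$, except in the at most $k$ towers that meet $W$. Those towers contribute $O(k\eta)$. The total decrease is $o(Q\eta)$, and $u$ still pays for at least one link. So $u$ is worse off, a contradiction.

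Second, if $W$ contains only summits and summit leaves, then a displaced summit leaf $u$ is adjacent in $G'$ to a summit. Otherwise (C4), Lemma A.3 and (3) give $d(u,x)\le R+6$ and $d'(u,x)\ge R+7$ for all but $O(qQ^4)$ vertices $x\in H$. These distances increase by at least $N/2$ in total. There are $O(Q^5/M)$ other vertices, so as above the total decrease is $O(Q^5/M)$. For large $C_0$, this again makes $u$ worse off.

*Step 3: restoring the leaves.* Anchors have the best rank. By (2), every anchor $z\in W$ has $\mathrm{new}(z)\le\mathrm{shed}(z)$, and this is trivial for anchors outside $W$. On the other hand, Step 2 gives $\sum_z\mathrm{new}(z)\ge\sum_z\mathrm{shed}(z)$.

Equality therefore holds for every anchor. Moreover, every new edge at an anchor leads to a displaced anchor leaf, and each such leaf has exactly one edge to an anchor. We can thus permute the names of the displaced anchor leaves so that every anchor has exactly its original leaves and no new edge.

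The resulting graph is still reachable by a move of $S$. The permutation preserves the total cost of the anchor leaves in $S$, and the individual cost of every agent that is not an anchor leaf. Replace $G'$ by this graph and update $W$.

If $W$ now contains only summits and summit leaves, repeat the argument with summits in place of anchors, using the second claim of Step 2. After this, every summit has its original leaves and no new edge.

*Step 4: conclusion.* Suppose $W$ is nonempty, and let $u$ be a best-ranked member of $W$. By Step 3, it is neither an anchor nor a summit. If $u$ is not a leaf, then $\mathrm{shed}(u)=0$ and $\mathrm{new}(u)\ge1$. By (2), it is worse off.

If $u$ is a leaf, apply (2) to every member of $S$ in its rank class. None of them is displaced, and $u$ has a new edge. Their total cost therefore rises by more than $\alpha-k\cdot\alpha/(2k)>0$. But the original move lowered this total, and the permutations preserved it.

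Finally, suppose $W$ is empty. Then $G'$ is a connected subgraph of $G$, so all pendant edges are present. It differs from $G$, because the total cost of $S$ has decreased. Some member $u$ therefore has $\mathrm{cut}(u)\ge1$ and $\mathrm{shed}(u)=0$, and is worse off by (2). Every case gives a contradiction. ∎

**Proof of Theorem 4.7.** For a small enough constant $c$, the hypothesis $k\le cQ^{1/32}$ gives $M=C_0k^2\le\sqrt q$. By Proposition 4.6, $G$ is then a $k$-BSE at price $Q^4/4$.

The network has $(1+o(1))Q^5$ vertices in $H$, $O(Qq^6)$ tower vertices, $O(q^2Q^4)$ anchor leaves, and $(1/2+o(1))Q^5/M$ summit leaves. Thus $Q^5/2\le n\le2Q^5$ and $q=\Theta(n^{1/40})$.

Each summit leaf is at distance more than $R$ from every vertex of $H$, so $\mathrm{cost}(G)=\Omega(Rn^2/M)$. The star has cost $O(n^2)$. Hence
$$\mathrm{PoA}_k(n,Q^4/4)=\Omega(R/M)=\Omega(q/M^2)=\Omega\big(n^{1/40}/k^4\big).$$

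For the last assertion, take $k=\lceil(2Q^5)^{1/200}\rceil$. This is at least $n^{1/200}$, and it is at most $cQ^{1/32}$ for large $Q$. The bound becomes $\Omega(n^{1/40-4/200})=\Omega(n^{1/200})$. ∎
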